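\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Multiasset Processes are Time Changed Brownian Motions if and only if
Separately Convex Positions have Bounded Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the processes in $\R^{d}$ that can be written as independent
Brownian motions with one nonanticipating clock for each coordinate, and we do
the same for correlated Brownian motions. For $d=1$ the answer is Monroe's
theorem. For a L\'{e}vy process it is one inequality on the generator, and the
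clocks may be taken to form a subordinator. Two CGMY processes with $Y>1$ that
share a fraction $p$ of their jumps are time changes of independent Brownian
motions if and only if $p\leq 2-Y$. For $Y\leq 1$, and for the Meixner process,
every $p<1$ is possible with any number of assets.
\end{abstract}

\section{Introduction}

Many models of asset returns are Brownian motions read on a random clock. For a
single asset this costs no generality, since Monroe (1978) proved that every
real semimartingale has such a representation. Madan and Yor (2006) found
explicit clocks for the $CGMY$ process (Carr, Geman, Madan and Yor (2002)) and
the Meixner process (Schoutens and Teugels (1998)), and showed that these clocks
are absolutely continuous with respect to stable subordinators. Their purpose
was to model several assets at once, giving each asset its own clock and its own
Brownian motion.

This raises the question of which multiasset processes can be obtained in such a
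way. For continuous local martingales the theorem of Knight (1971) supplies the
representation when the coordinates are orthogonal. For processes with jumps
there are many constructions that start from the clocks (Barndorff-Nielsen,
Pedersen and Sato (2001), Eberlein and Madan (2010), Panov and Sirotkin (2015),
Buchmann, Lu and Madan (2019)). There is also a theory of multiparameter time
changes (Kurtz (1980), Walsh (1981)), and one of L\'{e}vy processes under a
single dependent clock (Monroe (1972), Simon (1999)). We know of no earlier
result that starts from a multiasset process with jumps and decides whether it
has a representation with one clock for each asset.

We give a necessary and sufficient condition, valid for all c\`{a}dl\`{a}g
processes in all dimensions. Consider a trader whose payoff in each period has
bounded delta and is convex in each asset separately, with no restriction on the
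cross gammas. A process is a time change of independent Brownian motions exactly
when the losses of all such traders are bounded in probability. In contrast with
the case of one asset, many L\'{e}vy processes fail this test. Absolute
continuity reduces the test for the standard models to the stable case, where
the answer changes at the index one. For two $CGMY$ assets with $Y>1$ and a
common factor, the largest correlation that the clocks can carry is exactly
$2-Y$. Correlating the Brownian motions does not remove the obstruction unless
their correlation is perfect.

Several earlier ideas are used. Embedding a discrete skeleton, paying for drift
with first passage times and passing to a limit is the plan of Monroe (1978).
The form of our condition and the proof of Lemma \ref{tight} are modelled on the
Bichteler--Dellacherie theorem, as proved by Beiglb\"{o}ck, Schachermayer and
Veliyev (2011). Lemma \ref{dual} is a quantitative form of the duality between
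separately convex functions and martingales that move one coordinate at a time
(Aumann and Hart (1986), Pedregal (1993); for convex functions see Gozlan,
Roberto, Samson and Tetali (2017)). The explicit computations use the function
of Burkholder (1988), staircase arguments of the kind found in Conti, Faraco,
Maggi and M\"{u}ller (2005) and Boros, Sz\'{e}kelyhidi and Volberg (2013), and a
theorem of Kirchheim and Kristensen (2016).

Section 2 contains the definitions and the known facts that we need. Section 3
proves the criterion and specializes it to L\'{e}vy processes. Section 4
evaluates it for stable processes. Sections 5 and 6 treat the $CGMY$ and Meixner
processes, and Section 7 lists what remains open.

\section{Preliminary results on time changes and convexity}

The three subsections below define the representation, recall some domination
inequalities, and introduce the test functions. We write $|\cdot |$ for the
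Euclidean norm, $e_{1},\dots ,e_{d}$ for the coordinate vectors and $\mu (f)$
for $\int f\,d\mu $.

\subsection{One clock for each asset}

Let $\cD$ be the cone of nonnegative diagonal $d\times d$ matrices. Throughout,
$\cK$ is a closed convex cone of symmetric nonnegative definite matrices that
contains $\cD$.

A c\`{a}dl\`{a}g process $X$ in $\R^{d}$ with $X(0)=0$ is called
$\cK$\emph{-representable} if it has the law of
\begin{equation}
(L(\tau (t)),\ t\geq 0).  \label{rep}
\end{equation}
Here $L$ is a continuous local martingale starting at $0$ on some filtered
probability space, the increments of its bracket matrix $\langle L\rangle $ lie
in $\cK$, and $\tau (t)$ is an increasing right continuous family of finite
stopping times.

The main case is $\cK=\cD$. By Knight (1971) there are then independent standard
Brownian motions $B_{1},\dots ,B_{d}$, possibly on an extended space, with
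$L_{i}=B_{i}(\langle L_{i}\rangle )$. Thus (\ref{rep}) reads
\begin{equation}
X_{i}(t)=B_{i}(T_{i}(t)),\qquad T_{i}(t)=\langle L_{i}\rangle (\tau (t)).
\label{clocks}
\end{equation}
The clocks may depend on one another, on all the Brownian motions and on further
randomness. What (\ref{rep}) requires is that the Brownian motions be advanced
without knowledge of their future, as along the optional increasing paths of
Walsh (1981).

Larger cones describe correlated Brownian motions. For $d=2$ and $0\leq \rho <1$
the cone
\begin{equation}
\cK_{\rho }=\left\{ A\geq 0:\ |A_{12}|\leq \rho \sqrt{A_{11}A_{22}}\right\}
\label{Krho}
\end{equation}
allows any speed for each asset and any instantaneous correlation in
$[-\rho ,\rho ]$. A $\cD$-representable process is $\cK$-representable for every
$\cK$.

\subsection{Domination inequalities}

Let $z_{k}\geq 0$ be a finite adapted sequence and let $\bar{z}_{k}$ be the
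conditional expectation of $z_{k}$ given the past. Let $m_{k}$ be martingale
differences with conditional variances $v_{k}$. Stopping and Markov's inequality
give, for $H,K>0$ (Lenglart (1977)),
\begin{align}
P\left( \textstyle\sum z_{k}\geq K\right) &\leq H/K
 +P\left( \textstyle\sum \bar{z}_{k}>H\right) ,  \label{D1} \\
P\left( \textstyle\sum \bar{z}_{k}\geq K\right) &\leq (H+1)/K
 +P\left( \textstyle\sum z_{k}>H\right) \quad \text{if all }z_{k}\leq 1,
 \label{D2} \\
P\left( |\textstyle\sum m_{k}|\geq K\right) &\leq H/K^{2}
 +P\left( \textstyle\sum v_{k}>H\right) .  \label{D3}
\end{align}

\subsection{Separately convex functions}

A continuous function $f$ is $\cK$\emph{-subharmonic} if $\tr(AD^{2}f)\geq 0$ in
the sense of distributions for all $A\in \cK$. This is a local property. It is
preserved by translations, dilations, positive combinations, mollification,
locally uniform limits and maxima. For $\cK=\cD$ it means that $f$ is
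\emph{separately convex}, that is, convex in each variable when the others are
fixed. For every $\cK$ it implies separate convexity. Our test functions form
the class
\begin{equation*}
\cS=\{f\in C^{2}:\ f\text{ is }\cK\text{-subharmonic},\ f(0)=0,\
|\nabla f|\leq 1,\ D^{2}f\text{ is bounded}\}.
\end{equation*}

By convexity in one variable at a time, a locally uniformly bounded family of
separately convex functions is locally uniformly Lipschitz. We also use the
following case of Theorem 1.1 of Kirchheim and Kristensen (2016).

\begin{quote}
(KK) A separately convex function on $\R^{d}$ that is positively homogeneous of
degree one is bounded below by a linear function.
\end{quote}

The next lemma controls a separately convex function by its values on the axes.

\begin{lemma}
\label{axes}Let $f$ be separately convex with $f(0)=0$. Let $U_{k}(r)\geq 0$ be
the maximum of $f$ over the points of $[-r,r]^{d}$ with at most $k$ nonzero
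coordinates. Then $|f|\leq 2^{d}U_{d}(r)$ on $[-r,r]^{d}$, and
\begin{equation*}
U_{k}(r)\leq \tfrac{1}{4}U_{k}(2r)+U_{k-1}(2r),\qquad 2\leq k\leq d.
\end{equation*}
\end{lemma}

\begin{proof}
The sum of $f(\pm x_{1},\dots ,\pm x_{d})$ over all signs is at least
$2^{d}f(0)=0$, which gives the first assertion. For the second it suffices to
consider $x\in [-r,r]^{d}$ with exactly $k$ nonzero coordinates. Choose two of
them, and independently replace each chosen $x_{i}$ by $2r\operatorname{sign}
(x_{i})$ with probability $|x_{i}|/2r$ and by $0$ otherwise. By Jensen's
inequality $f(x)$ is at most the expected value of $f$ at the new point. Both
coordinates remain nonzero with probability at most $1/4$.
\end{proof}

\section{Multiasset processes as time changed Brownian motions}

\subsection{The criterion}

A \emph{gain on} $[0,t]$ is a random variable of the form
\begin{equation}
\Gamma =\sum_{k=1}^{m}f_{k}\left( X(t_{k})-X(t_{k-1})\right) .  \label{gain}
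\end{equation}
Here $0=t_{0}<\dots <t_{m}=t$ are deterministic, and $f_{k}$ is chosen from a
countable subset of $\cS$ as a measurable function of $(X(s),s\leq t_{k-1})$.

\begin{theorem}
\label{main}A c\`{a}dl\`{a}g process $X$ in $\R^{d}$ with $X(0)=0$ is
$\cK$-representable if and only if, for every $t$,
\begin{equation}
\lim_{K\rightarrow \infty }\ \sup_{\Gamma }P(\Gamma \leq -K)=0,  \label{B}
\end{equation}
where the supremum is over all gains on $[0,t]$. If $X$ is a L\'{e}vy process
satisfying (\ref{B}), the representation can be chosen so that
$(L(\tau (t)),\langle L\rangle (\tau (t)))$ is a L\'{e}vy process. In particular
the clocks $(T_{1},\dots ,T_{d})$ then form a multivariate subordinator.
\end{theorem}

When $d=1$ the functions in $\cS$ are convex, so that $f_{k}(z)\geq
f_{k}^{\prime }(0)z$. Every gain then dominates a stochastic integral with
integrand bounded by one, and every semimartingale satisfies (\ref{B}). This is
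the theorem of Monroe (1978).

\subsection{Determining the time change}

We prove Theorem \ref{main} in five steps. The first gives the necessity of
(\ref{B}) and the other four construct the time change.

\subsubsection{Necessity}

Condition (\ref{B}) depends only on the law of $X$, so we may take
$X=L\circ \tau $. Put $\tau _{k}=\tau (t_{k})$. The function $f_{k}$ is known at
time $\tau _{k-1}$. The second order term in It\^{o}'s formula for $f_{k}$ is
nonnegative, because the increments of $\langle L\rangle $ lie in $\cK$. Hence
\begin{equation*}
\Gamma \geq \sum_{k}\int_{\tau _{k-1}}^{\tau _{k}}\nabla f_{k}
\left( L(s)-L(\tau _{k-1})\right) \cdot dL(s).
\end{equation*}
The right side is the value at $\tau (t)$ of a continuous local martingale whose
bracket is at most $\tr\langle L\rangle $. For every $H$ we therefore have
\begin{equation*}
P(\Gamma \leq -K)\leq H/K^{2}+P\left( \tr\langle L\rangle (\tau (t))>H\right) ,
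\end{equation*}
and (\ref{B}) follows.

\subsubsection{Embedding a single increment}

A \emph{plan} is a finite sequence $N_{0}=0$,
$N_{j+1}=N_{j}+A_{j}^{1/2}\gamma _{j}$. The $\gamma _{j}$ are independent
standard normal vectors. Each $A_{j}$ takes finitely many values in $\cK$, and
is a measurable function of $N_{0},\dots ,N_{j}$ and of a uniform variable
independent of the $\gamma _{j}$. We denote the last term of the sequence by
$N$. The possible laws of $N$ form a convex set $\mathcal{L}$, since the uniform
variable may be used to choose between two plans.

The \emph{defect} of a probability $\mu $ with bounded support is
\begin{equation*}
\delta (\mu )=\sup_{f\in \cS}\,(-\mu (f))\geq 0.
\end{equation*}

\begin{lemma}
\label{dual}For every $\varepsilon >0$ there is a plan, and a coupling of its
last term $N$ with a variable $\xi $ of law $\mu $, such that
$E|N-\xi |\leq \delta (\mu )+\varepsilon $.
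\end{lemma}

\begin{proof}
Let $g$ range over the $1$-Lipschitz functions that vanish at $0$. They form a
convex set, compact for locally uniform convergence. The expression
$\lambda (g)-\mu (g)$ is affine in $\lambda \in \mathcal{L}$, and affine and
continuous in $g$. By Kantorovich--Rubinstein duality and the minimax theorem
(Fan (1953)), the infimum of $E|N-\xi |$ over plans and couplings is
\begin{equation*}
\inf_{\lambda \in \mathcal{L}}\sup_{g}\left( \lambda (g)-\mu (g)\right)
=\sup_{g}\left( \hat{g}(0)-\mu (g)\right) ,\qquad
\hat{g}(x)=\inf_{\lambda \in \mathcal{L}}\int g(x+y)\lambda (dy).
\end{equation*}
Fix $g$ with $\hat{g}(0)>-\infty $. Then $\hat{g}$ is finite and $1$-Lipschitz,
and $\hat{g}\leq g$. We claim that
\begin{equation}
\hat{g}(x)\leq E\,\hat{g}(x+A^{1/2}\gamma ),\qquad A\in \cK.  \label{mean}
\end{equation}
Divide a large ball into finitely many cells of diameter at most $\eta $. Make
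the step $A^{1/2}\gamma $ from $x$. If it ends in a cell, continue with a plan
that is $\eta $-optimal at a fixed point of that cell, and otherwise stop. The
result is a plan. It bounds $\hat{g}(x)$ by the expectation, at
$x+A^{1/2}\gamma $, of the function equal to $\hat{g}+3\eta $ in the ball and to
$g$ outside. Letting $\eta \rightarrow 0$ and enlarging the ball gives
(\ref{mean}).

Any mollification $f$ of $\hat{g}$ also satisfies (\ref{mean}). Replacing $A$ by
$sA$ and letting $s\rightarrow 0$ shows that $\tr(AD^{2}f)\geq 0$, so
$f-f(0)\in \cS$. Thus $f(0)-\mu (f)\leq \delta (\mu )$. In the limit we obtain
\begin{equation*}
\hat{g}(0)-\mu (g)\leq \hat{g}(0)-\mu (\hat{g})\leq \delta (\mu ),
\end{equation*}
which proves the lemma.
\end{proof}

\subsubsection{The accumulated defect}

Assume (\ref{B}) from now on. For each $n$ let $\Delta _{k}$ be the increment
$X(k2^{-n})-X((k-1)2^{-n})$ rounded to the lattice $4^{-n}\mathbb{Z}^{d}$. There
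are only countably many histories $(\Delta _{1},\dots ,\Delta _{k-1})$, so
choices made as functions of the history are measurable. Put
$\xi _{k}=\Delta _{k}\mathbf{1}_{|\Delta _{k}|\leq 1}$, let $\mu _{k}$ be the
law of $\xi _{k}$ given the history, and set
\begin{equation*}
q_{k}=\int |z|^{2}\mu _{k}(dz),\qquad a_{k}=q_{k}+\delta (\mu _{k})+2^{-n}.
\end{equation*}
Fix a positive integer $t$. In this step and the next, sums run over
$k\leq 2^{n}t$, and tightness refers to the family obtained as $n\geq t$ varies.

\begin{lemma}
\label{tight}The variables $\sum |\Delta _{k}|^{2}$ and $\sum a_{k}$ are tight.
\end{lemma}

\begin{proof}
The rounding errors add up to at most $\sqrt{d}\,t2^{-n}$. By (\ref{B}), the
sums $\sum f_{k}(\Delta _{k})$, with $f_{k}\in \cS$ a function of the history,
are therefore uniformly bounded below in probability.

Let $S_{k}=\Delta _{1}+\dots +\Delta _{k}$. Since $X$ is c\`{a}dl\`{a}g,
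$\max_{k}|S_{k}|$ is tight. Take the linear functions
$f_{k}(z)=R^{-1}z\cdot S_{k-1}\mathbf{1}_{|S_{k-1}|\leq R}$. On the event
$\max_{k}|S_{k}|\leq R$ we have
\begin{equation*}
\sum |\Delta _{k}|^{2}=|S_{2^{n}t}|^{2}-2\sum S_{k-1}\cdot \Delta _{k}
\leq R^{2}-2R\sum f_{k}(\Delta _{k}).
\end{equation*}
Hence $\sum |\Delta _{k}|^{2}$ is tight, and by (\ref{D2}) so is $\sum q_{k}$.

Next choose $f_{k}\in \cS$ with $-\mu _{k}(f_{k})\geq \delta (\mu _{k})-2^{-n}$,
and put $m_{k}=f_{k}(\xi _{k})-\mu _{k}(f_{k})$. The conditional variance of
$m_{k}$ is at most $q_{k}$, so $\sum m_{k}$ is tight by (\ref{D3}). Since
$|\Delta _{k}-\xi _{k}|\leq |\Delta _{k}|^{2}$,
\begin{equation*}
0\leq \sum \delta (\mu _{k})\leq t+\sum m_{k}+\sum |\Delta _{k}|^{2}
-\sum f_{k}(\Delta _{k}).
\end{equation*}
The right side is bounded above in probability.
\end{proof}

\subsubsection{Embedding the skeleton and bounding its duration}

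Take a $d$-dimensional Brownian motion $W$ and an independent sequence of
independent uniform variables. We build a martingale $L^{n}$ from them in stages
$k=1,\dots ,n2^{n}$. Given the history produced by the earlier stages, choose a
plan and a coupling for $\mu _{k}$ by Lemma \ref{dual}, with
$\varepsilon =2^{-n}$. Stage $k$ has three parts, and uses fresh uniform
variables.

\begin{enumerate}
\item Run the plan. A step with matrix $A\neq 0$ is made by setting
$dL^{n}=(A/\tr A)^{1/2}dW$ for a time $\tr A$. Let $N^{k}$ be the total
displacement and $\theta _{k}$ the total duration.

\item Draw $\xi _{k}$ given $N^{k}$ from the coupling. Then draw $\Delta _{k}$
from its law given $\xi _{k}$ and the history.

\item Correct the displacement from $N^{k}$ to $\Delta _{k}$. For
$i=1,\dots ,d$ in turn, set $dL^{n}=e_{i}\,dW_{i}$ until the $i$th coordinate
first reaches its required value.
\end{enumerate}

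After the last stage set $dL^{n}=e_{1}\,dW_{1}$. By the strong Markov property
the sequence $(\Delta _{k})$ so produced has the same law as before, and we keep
the same notation for it. The bracket of $L^{n}$ has increments in $\cK$, and
$\tr\langle L^{n}\rangle (s)=s$. Let $\tau ^{n}(u)$ be the stopping time at
which stage $\lfloor 2^{n}(u\wedge n)\rfloor $ ends. We show that
$\tau ^{n}(t)$ is tight.

We begin with the time spent on plans. For $R\geq 1$ the function
$\phi (x)=\sqrt{R^{2}+|x|^{2}}-R$ is convex and $1$-Lipschitz. It satisfies
$\phi (x)\leq |x|^{2}$, and
\begin{equation*}
D^{2}\phi \geq \frac{I}{3R}\ \text{ for }|x|\leq R,\qquad
\phi \geq \frac{R}{3}\ \text{ for }|x|=R.
\end{equation*}
Write $E_{k}$ and $P_{k}$ for conditioning on the stages before $k$. Then
\begin{equation*}
E_{k}\phi (N^{k})\leq E_{k}|\xi _{k}|^{2}+E_{k}|N^{k}-\xi _{k}|\leq a_{k}.
\end{equation*}
Let $N(s)$ be the displacement after the plan has run for a time $s$. Let
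$\zeta $ be the smaller of $\theta _{k}$ and the first time that $|N(s)|=R$.
Given the history $\theta _{k}$ is bounded, so optional stopping gives
$E_{k}\phi (N(\zeta ))\leq a_{k}$. It\^{o}'s formula now yields
$E_{k}\zeta \leq 6Ra_{k}$, and Markov's inequality yields
$P_{k}(\zeta <\theta _{k})\leq 3a_{k}/R$. Thus
\begin{equation*}
E_{k}\left[ (\theta _{k}/R^{2})\wedge 1\right] \leq 9a_{k}/R.
\end{equation*}
By (\ref{D1}), for every $H$,
\begin{equation*}
P\left( \textstyle\sum \theta _{k}\geq R^{2}\right) \leq 9H/R
+P\left( \textstyle\sum a_{k}>H\right) .
\end{equation*}
Lemma \ref{tight} shows that $\sum \theta _{k}$ is tight.

We turn to the corrections. The total distance that they cover is
\begin{equation*}
V=\sum_{k}\sum_{i}|(\Delta _{k}-N^{k})_{i}|
\leq \sqrt{d}\sum \left( |\Delta _{k}|^{2}+|\xi _{k}-N^{k}|\right) ,
\end{equation*}
which is tight by Lemma \ref{tight} and (\ref{D1}). Add up the increments of the
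moving coordinate over the correction periods, each multiplied by the sign of
the required displacement. This gives a continuous martingale whose bracket is
the time spent on corrections, and which does not exceed $V$ up to
$\tau ^{n}(t)$. Write it as a Brownian motion $B$ evaluated at its bracket. The
probability that the corrections take a time greater than $s$ is then at most
\begin{equation*}
P(V>H)+P\left( \max_{[0,s]}B\leq H\right) \leq P(V>H)+H/\sqrt{s}.
\end{equation*}
Hence $\tau ^{n}(t)$ is tight.

\subsubsection{Passage to the limit}

Since $\tr\langle L^{n}\rangle (s)=s$, the pairs $(L^{n},\langle L^{n}\rangle )$
are tight for locally uniform convergence, and each moment of $L^{n}(s)$ is
bounded in $n$. Let $u$ range over the positive dyadic rationals. Along a
subsequence,
\begin{equation*}
\left( L^{n},\langle L^{n}\rangle ,(\tau ^{n}(u))_{u}\right)
\longrightarrow \left( L,Q,(\tau _{u})_{u}\right) \quad \text{in law},
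\end{equation*}
where all the $\tau _{u}$ are finite. The increments of $Q$ lie in $\cK$,
because $\cK$ is closed.

Let $\mathcal{G}_{s}$ be generated by $L(\cdot \wedge s)$, $Q(\cdot \wedge s)$
and the variables $\tau _{u}\wedge s$. For each $n$ the corresponding variables
are known at time $s$. Test the martingale identities for $L^{n}$ and
$L^{n}(L^{n})^{\top }-\langle L^{n}\rangle $ against bounded continuous
functions of these variables, and pass to the limit by uniform integrability.
This shows that $L$ is a $(\mathcal{G}_{s})$-martingale with bracket $Q$. By
continuity the same holds for the filtration $(\mathcal{G}_{s+})$. Each
$\tau _{u}$ is a stopping time of this filtration, since
$\{\tau _{u}<s\}\in \mathcal{G}_{s}$.

The rounding errors tend to zero, and evaluation of a continuous path at a time
is jointly continuous. Hence $(L(\tau _{u}))_{u}$ has the law of $(X(u))_{u}$.
Put $\tau (t)=\inf_{u>t}\tau _{u}$ for real $t\geq 0$. These are finite stopping
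times, increasing and right continuous in $t$. By the right continuity of $X$,
the process $L\circ \tau $ has the law of $X$.

Finally let $X$ be a L\'{e}vy process. For each $n$ we may then use the same
plan and coupling at every stage, so that the stages are independent and
identically distributed. In the limit $(L(\tau _{u}),Q(\tau _{u}))$ has
stationary independent increments on the dyadic rationals. As
$\tau _{u}=\tr Q(\tau _{u})$ is finite, we have
$Ee^{-\tau _{u}}=(Ee^{-\tau _{1}})^{u}\rightarrow 1$ when $u\rightarrow 0$. So
$\tau (0)=0$ and $\tau (u)=\tau _{u}$ almost surely, and
$(L\circ \tau ,Q\circ \tau )$ is a L\'{e}vy process. This completes the proof of
Theorem \ref{main}.

\subsection{The criterion in terms of the L\'{e}vy measure}

For a L\'{e}vy process with Gaussian covariance $\Sigma $ and L\'{e}vy measure
$\nu $ define
\begin{equation*}
\cA f=\tfrac{1}{2}\tr(\Sigma D^{2}f(0))
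+\int_{|z|\leq 1}\left( f(z)-f(0)-z\cdot \nabla f(0)\right) \nu (dz).
\end{equation*}

\begin{theorem}
\label{levy}A L\'{e}vy process $X$ is $\cK$-representable if and only if
\begin{equation}
\inf_{f\in \cS}\cA f>-\infty .  \label{A}
\end{equation}
\end{theorem}

\begin{proof}
Write $X=X^{0}+X^{1}$, where $X^{0}$ consists of the Gaussian part and the
compensated jumps of size at most one. The process $X^{1}$ has finite variation.
Replacing the increments of $X$ by those of $X^{0}$ changes a gain by at most
this variation, so we may make the replacement in (\ref{B}). For $f\in \cS$ we
have $\operatorname{Var}f(X^{0}(h))\leq hE|X^{0}(1)|^{2}$, and by It\^{o}'s
formula
\begin{equation}
Ef(X^{0}(h))=E\int_{0}^{h}\cA\left[ f(X^{0}(s)+\cdot )-f(X^{0}(s))\right] ds.
\label{dynkin}
\end{equation}
The function in brackets belongs to $\cS$.

Suppose the infimum in (\ref{A}) is $-c$. By (\ref{dynkin}) each gain on $[0,t]$
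is at least $-ct$ plus a sum of martingale differences of total variance at most
$tE|X^{0}(1)|^{2}$. Hence (\ref{B}) holds.

Conversely, use a fixed $f\in \cS$ on each of $n$ equal subintervals of $[0,1]$.
The mean of this gain tends to $\cA f$ by (\ref{dynkin}), and its variance is at
most $E|X^{0}(1)|^{2}$. If $\cA f$ can be arbitrarily negative, (\ref{B}) fails.
\end{proof}

\subsection{Absolute continuity relations}

Boundedness in probability survives an absolutely continuous change of measure.
By Theorem \ref{main}, a process whose law is absolutely continuous on finite
time intervals with respect to that of a $\cK$-representable process is itself
$\cK$-representable.

For L\'{e}vy processes more is true. The integrand in $\cA f$ is at most $2|z|$
in absolute value. Two L\'{e}vy processes with the same Gaussian covariance
therefore satisfy (\ref{A}) together or fail it together as soon as
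\begin{equation}
\int_{|z|\leq 1}|z|\,|\nu -\nu ^{\prime }|(dz)<\infty .  \label{close}
\end{equation}
When the two laws are locally equivalent, the Hellinger distance between $\nu $
and $\nu ^{\prime }$ is finite (Sato (1999), Theorem 33.1), and (\ref{close})
follows from the Cauchy--Schwarz inequality.

\section{Stable processes as time changed Brownian motions}

Let $0<\alpha <2$ and let $\sigma $ be a finite measure on the unit sphere, of
total mass $\Vert \sigma \Vert $. We say that a L\'{e}vy process has
\emph{stable type} $(\alpha ,\sigma )$ if it has no Gaussian part and
(\ref{close}) holds with
\begin{equation*}
\nu ^{\prime }(dz)=r^{-1-\alpha }\,dr\,\sigma (d\omega ),\qquad z=r\omega .
\end{equation*}

\begin{theorem}
\label{stable}Let $X$ have stable type $(\alpha ,\sigma )$.

(i) If $\alpha <1$, then $X$ is $\cD$-representable.

(ii) If $\alpha >1$, then $X$ is $\cK$-representable if and only if
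$\sigma (F)\geq 0$ for every $\cK$-subharmonic function $F$ that is positively
homogeneous of degree $\alpha $.

(iii) If $\alpha =1$, then $X$ is $\cD$-representable in each of the following
cases:

\quad (a) $d=2$ and $\sigma $ is symmetric;

\quad (b) $\int \omega \,\sigma (d\omega )=0$ and $\sigma $ has an atom at each
of the points $\pm e_{i}$.
\end{theorem}

In the proof we may take $\nu =\nu ^{\prime }$. Part (i) is immediate, since
then $\int_{|z|\leq 1}|z|\nu (dz)<\infty $. We prove the other parts in the next
two subsections, and then evaluate (ii) for two assets.

\subsection{Index greater than one}

For $f\in \cS$ the integral
\begin{equation*}
F(x)=\int_{0}^{\infty }\left( f(rx)-rx\cdot \nabla f(0)\right) r^{-1-\alpha }dr
\end{equation*}
converges locally uniformly. It defines a $\cK$-subharmonic function, positively
homogeneous of degree $\alpha $, and
$|\cA f-\sigma (F)|\leq 2\Vert \sigma \Vert /(\alpha -1)$. So the condition in
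(ii) implies (\ref{A}).

Conversely, suppose $\sigma (F)<0$ for some $F$ as in (ii). Let
$m=\max_{|x|\leq 1}|F|$. The convex function $\ell (x)=8m|x|-6m$ lies below $F$
for $|x|\leq 1/2$ and above $F$ near $|x|=1$. The function equal to
$\max (F,\ell )$ in the unit ball and to $\ell $ outside is therefore Lipschitz
and $\cK$-subharmonic, and it equals $F$ for $|x|\leq 1/2$. Let $f$ be its
mollification at a scale $\varepsilon <1/4$. By homogeneity
$|\nabla F(x)|\leq c|x|^{\alpha -1}$ almost everywhere. Hence, with constants
independent of $\varepsilon $,
\begin{gather*}
|f(0)|\leq c\varepsilon ^{\alpha },\qquad
|\nabla f(0)|\leq c\varepsilon ^{\alpha -1},\qquad
|D^{2}f(x)|\leq c\varepsilon ^{\alpha -2}\ \text{ for }|x|\leq \varepsilon , \\
|f(x)-F(x)|\leq c\varepsilon |x|^{\alpha -1}\ \text{ for }
\varepsilon \leq |x|\leq 1/4.
\end{gather*}
Integrating over $r<\varepsilon $, $\varepsilon <r<1/4$ and $1/4<r<1$ in turn
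gives
\begin{equation*}
\cA f=\sigma (F)\log (1/\varepsilon )+O(1).
\end{equation*}
A fixed positive multiple of $f-f(0)$ belongs to $\cS$ for all $\varepsilon $.
So (\ref{A}) fails, and (ii) is proved.

\subsection{Index one}

In this subsection $\cK=\cD$.

\subsubsection{Two assets}

The inequality needed here is known from the study of separately convex
functions on the diagonal (Conti, Faraco, Maggi and M\"{u}ller (2005), Kurka and
Pokorn\'{y} (2017)), and its proof is short. For $f\in \cS$ put
\begin{equation*}
g(r)=f(r,r)+f(-r,-r),\qquad h(r)=f(r,-r)+f(-r,r).
\end{equation*}
Convexity along the sides of the square $[-r,r]^{2}$ gives
\begin{equation*}
2rf_{x}(r,-r)\geq f(r,-r)-f(-r,-r),\qquad -2rf_{y}(r,-r)\geq f(r,-r)-f(r,r),
\end{equation*}
together with the two corresponding inequalities at $(-r,r)$. Adding all four we
get $rh^{\prime }\geq h-g$, that is, $(h/r)^{\prime }\geq -g/r^{2}$. Since
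$h(r)=O(r^{2})$,
\begin{equation*}
\int_{0}^{1}g(r)r^{-2}dr\geq -h(1)\geq -2\sqrt{2}.
\end{equation*}
Apply this to the function $f(\omega _{1}x,\omega _{2}y)$, which lies in $\cS$,
and integrate over $\omega $. As $\sigma $ is symmetric we obtain
$\cA f\geq -\sqrt{2}\Vert \sigma \Vert $. This proves (a).

\subsubsection{Any number of assets}

In case (b) write
$\sigma =\sigma _{0}+\varepsilon \sum_{i}(\delta _{e_{i}}+\delta _{-e_{i}})$,
where $\varepsilon >0$ and $\sigma _{0}$ is a positive measure with mean zero.
For a function $f$ put
\begin{equation*}
f_{s}(x)=e^{-s}f(e^{s}x),\qquad n_{f}(s)=\max_{[-1,1]^{d}}|f_{s}|.
\end{equation*}

\begin{lemma}
\label{average}For every $\eta >0$ there is $\kappa >0$ such that every
Lipschitz separately convex $f$ with $f(0)=0$ satisfies
\begin{equation*}
\int_{-\infty }^{\infty }e^{-\kappa |s|}\left( \sigma _{0}(f_{s})
+\eta \,n_{f}(s)\right) ds\geq 0.
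\end{equation*}
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $f$ for each $\kappa $ in a sequence tending
to zero. Normalize it so that $\int e^{-\kappa |s|}n_{f}(s)ds=1$, and put
$F=\int e^{-\kappa |s|}f_{s}\,ds$. Then $F$ is separately convex and
$\sigma _{0}(F)<-\eta $. Since $F_{t}=\int e^{-\kappa |s-t|}f_{s}\,ds$, on the
cube $[-1,1]^{d}$ we have
\begin{equation*}
|F|\leq 1,\qquad |F_{t}-F|\leq e^{\kappa |t|}-1.
\end{equation*}
The functions $F$ are thus locally uniformly bounded. A subsequence converges
locally uniformly to a separately convex function $F^{\ast }$, positively
homogeneous of degree one, with $\sigma _{0}(F^{\ast })\leq -\eta $. This
contradicts (KK), because $\sigma _{0}$ has mean zero.
\end{proof}

Now take a function in $\cS$ and subtract its tangent at the origin. This does
not change the value of $\cA$. The resulting function $f$ is $2$-Lipschitz, is
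$O(|x|^{2})$, and is nonnegative on the axes. We have
\begin{equation}
\cA f=\int_{-\infty }^{0}\sigma _{0}(f_{s})ds+\varepsilon J,\qquad
J=\sum_{i}\int_{0}^{1}\left( f(re_{i})+f(-re_{i})\right) \frac{dr}{r^{2}}.
\label{split}
\end{equation}
Below, $c$ denotes constants that do not depend on $f$. The integrals
$I_{k}=\int_{0}^{1}U_{k}(r)r^{-2}dr$ are finite, and $I_{1}\leq J$. Lemma
\ref{axes} gives $I_{k}\leq \frac{1}{2}I_{k}+2I_{k-1}+c$. Therefore
\begin{equation}
\int_{-\infty }^{0}n_{f}(s)ds\leq 2^{d}I_{d}\leq 8^{d}J+c.  \label{nbound}
\end{equation}

Take $\eta =\varepsilon 8^{-d}$. Apply Lemma \ref{average} to $f_{t}$, multiply
by $\kappa /2$ and integrate over $t<0$. We find that
$\sigma _{0}(f_{s})+\eta \,n_{f}(s)$ has a nonnegative integral against a weight
that differs from $\mathbf{1}_{s<0}$ by $\frac{1}{2}e^{-\kappa |s|}$ in absolute
value. The integrand is bounded uniformly in $f$, and it is $O(e^{s})$ as
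$s\rightarrow -\infty $. Hence
\begin{equation*}
\int_{-\infty }^{0}\left( \sigma _{0}(f_{s})+\eta \,n_{f}(s)\right) ds\geq -c.
\end{equation*}
With (\ref{split}) and (\ref{nbound}) this gives $\cA f\geq -c$, and the proof
of Theorem \ref{stable} is complete.

\subsection{Evaluating the criterion explicitly for two assets}

Let $d=2$ and $1<\alpha <2$. Define $u(0,0)=0$ and otherwise
\begin{equation}
u(x,y)=(2-\alpha )m^{\alpha }-\alpha \,xy\,m^{\alpha -2},\qquad
m=\max (|x|,|y|).  \label{u}
\end{equation}
Up to a linear change of variables this is the function of Burkholder (1988).
When the small jumps of the two assets never have opposite signs, it is the only
test function needed.

\begin{theorem}
\label{plane}Let $X$ have stable type $(\alpha ,\sigma )$, where $\sigma $ is
symmetric and carried by $\{\omega _{1}\omega _{2}\geq 0\}$. Then $X$ is
$\cD$-representable if and only if
\begin{equation}
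\int u(\omega _{1},\lambda \omega _{2})\,\sigma (d\omega )\geq 0\qquad
\text{for all }\lambda >0.  \label{explicit}
\end{equation}
\end{theorem}

\begin{proof}
The function $u$ is continuous, even, and symmetric in $x$ and $y$. We have
\begin{equation}
u_{x}=
\begin{cases}
\alpha (2-\alpha )x^{\alpha -1}-\alpha (\alpha -1)yx^{\alpha -2}, & x>|y|, \\
-\alpha \operatorname{sign}(y)|y|^{\alpha -1}, & |x|<|y|.
\end{cases}
\label{ux}
\end{equation}
For $x>|y|$ this gives
$u_{xx}=\alpha (\alpha -1)(2-\alpha )x^{\alpha -3}(x+y)\geq 0$. The derivative
$u_{x}$ is continuous across $x=-y>0$. As $x$ increases through $y>0$ it jumps
upward by $2\alpha (2-\alpha )y^{\alpha -1}$. By the symmetries $u$ is
separately convex, and so is $u(x,\lambda y)$. Theorem \ref{stable}(ii) shows
that (\ref{explicit}) is necessary.

Now assume (\ref{explicit}), and let $F$ be separately convex and positively
homogeneous of degree $\alpha $. We must show that $\sigma (F)\geq 0$. Since
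$\sigma $ is symmetric we may take $F$ even. Convexity along the axes forces
$F(1,0)\geq 0$ and $F(0,1)\geq 0$. By adding an arbitrarily small multiple of
$|x|^{\alpha }+|y|^{\alpha }$ we may suppose that both are positive. Then
$F(x,y)=cH(x,\lambda y)$ with $c,\lambda >0$, where $H$ is a function of the
same kind with $H(1,0)=H(0,1)=1$.

Put $D=H(1,-1)$. For $t>1$, convexity in $y$ and then in $x$ gives
\begin{equation*}
D\leq \tfrac{1}{t}H(1,-t)+\left( 1-\tfrac{1}{t}\right) ,\qquad
H(1,-t)\leq \tfrac{1}{t}\,t^{\alpha }D+\left( 1-\tfrac{1}{t}\right) t^{\alpha }.
\end{equation*}
Thus $(1-t^{\alpha -2})D\leq (1-1/t)(1+t^{\alpha -1})$. Letting $t\downarrow 1$
we get $D\leq 2/(2-\alpha )$. For $0\leq s\leq 1$, convexity in $y$ now yields
\begin{equation*}
H(1,s)\geq 1+s(1-D)\geq 1-\frac{\alpha s}{2-\alpha }=\frac{u(1,s)}{2-\alpha }.
\end{equation*}
Since $H(-1,1)=D$, the same bound holds for $H(s,1)$. So $H\geq u/(2-\alpha )$
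on $\{xy\geq 0\}$, and $\sigma (F)\geq 0$ follows from (\ref{explicit}).
\end{proof}

\section{Multiasset CGMY as time changed Brownian motion}

Let $Z_{0},\dots ,Z_{d}$ be independent copies of a real L\'{e}vy process, with
$d\geq 2$, and let $0\leq p\leq 1$. The \emph{common factor model} is
\begin{equation}
X_{i}(t)=Z_{0}(pt)+Z_{i}((1-p)t),\qquad i=1,\dots ,d.  \label{factor}
\end{equation}
Each $X_{i}$ has the law of $Z_{0}$, and the assets share a fraction $p$ of
their jumps. When the variance is finite, any two of them have correlation $p$.

The $CGMY$ process has no Gaussian part, and its L\'{e}vy density is
\begin{equation*}
k(x)=C|x|^{-1-Y}\left( e^{-G|x|}\mathbf{1}_{x<0}+e^{-Mx}\mathbf{1}_{x>0}\right) ,
\qquad C,G,M>0,\quad 0<Y<2.
\end{equation*}

\begin{theorem}
\label{cgmy}Let $X$ be the model (\ref{factor}) with $CGMY$ marginals.

(i) If $Y<1$, then $X$ is $\cD$-representable for every $p$.

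(ii) If $Y=1$, then $X$ is $\cD$-representable for every $p<1$, and also for
$p=1$ when $d=2$.

(iii) If $Y>1$, then $X$ is $\cD$-representable if and only if $p\leq p_{d}(Y)$,
where
\begin{equation*}
p_{2}(Y)=2-Y,\qquad 0<p_{d}(Y)\leq 2-Y\quad \text{for }d\geq 3.
\end{equation*}

(iv) If $Y>1$, $d=2$ and $X$ is representable for the cone $\cK_{\rho }$ of
(\ref{Krho}), then
\begin{equation*}
p(Y-1)\leq (1-p)\left( \frac{1+K}{2}\right) ^{Y-1}(K+1-Y),\qquad
K=\sqrt{\frac{1+\rho }{1-\rho }}.
\end{equation*}
\end{theorem}

For example, two $CGMY$ assets with $Y=1.5$ can be driven by independent
Brownian motions exactly when they share at most half of their jumps, whatever
the values of $C$, $G$ and $M$.

\medskip

\begin{proof}
Near zero $k(x)-C|x|^{-1-Y}=O(|x|^{-Y})$, and $|x|^{1-Y}$ is integrable there.
Hence $X$ has stable type $(Y,\sigma )$ for a symmetric $\sigma $. With
$e=(1,\dots ,1)$, and for $F$ positively homogeneous of degree $Y$,
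\begin{equation}
\frac{\sigma (F)}{C}=p\left( F(e)+F(-e)\right)
+(1-p)\sum_{i}\left( F(e_{i})+F(-e_{i})\right) .  \label{sigma}
\end{equation}
Parts (i) and (ii) follow from Theorem \ref{stable}.

For (iii) take first $d=2$ and apply Theorem \ref{plane} with $\alpha =Y$. By
symmetry and homogeneity we need only consider $\lambda \leq 1$, and then
(\ref{explicit}) reads
\begin{equation*}
(2-Y)-pY\lambda +(1-p)(2-Y)\lambda ^{Y}\geq 0,\qquad 0<\lambda \leq 1.
\end{equation*}
At $\lambda =1$ this says that $p\leq 2-Y$. The left side decreases in $p$, and
at $p=2-Y$ it equals
\begin{equation*}
(2-Y)\left( 1-Y\lambda +(Y-1)\lambda ^{Y}\right) .
\end{equation*}
This expression decreases on $(0,1]$ and vanishes at $\lambda =1$. So
$p_{2}(Y)=2-Y$.

For general $d$ use Theorem \ref{stable}(ii). The expression (\ref{sigma}) is
affine in $p$. It is nonnegative at $p=0$, because $F(\pm e_{i})\geq 0$. The
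admissible $p$ therefore form an interval $[0,p_{d}(Y)]$. The test function
$u(x_{1},x_{2})$ shows that $p_{d}(Y)\leq 2-Y$. Lemma \ref{axes} and homogeneity
give
\begin{equation*}
(1-2^{Y-2})U_{k}(1)\leq 2^{Y}U_{k-1}(1).
\end{equation*}
Hence $|F(\pm e)|\leq c\sum_{i}(F(e_{i})+F(-e_{i}))$ with $c$ depending only on
$d$ and $Y$, and so $p_{d}(Y)>0$.

For (iv), formula (\ref{ux}) and the evenness of $u$ show that $u_{x}$ is
nonincreasing in $y$. Thus $u_{xy}\leq 0$ as a distribution, and
$\tr(A^{\prime }D^{2}u)\geq 0$ for every nonnegative definite $A^{\prime }$ with
$A_{12}^{\prime }\leq 0$. Consider the linear map
\begin{equation*}
\Lambda (x,y)=\tfrac{1}{2}\left( x+y+K(x-y),\ x+y-K(x-y)\right) .
\end{equation*}
For $A\in \cK_{\rho }$ we have $2A_{12}\leq \rho \tr A$, so that
\begin{equation*}
4(\Lambda A\Lambda ^{\top })_{12}=(\tr A+2A_{12})-K^{2}(\tr A-2A_{12})\leq 0.
\end{equation*}
The function $F=u\circ \Lambda $ is therefore $\cK_{\rho }$-subharmonic. Its
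values are
\begin{equation*}
F(\pm e)=-2(Y-1),\qquad F(\pm e_{i})=\left( \frac{1+K}{2}\right) ^{Y-1}(K+1-Y).
\end{equation*}
The inequality $\sigma (F)\geq 0$ of Theorem \ref{stable}(ii) is the assertion.
\end{proof}

\section{The Multiasset Meixner Process as a Time Changed Brownian Motion}

The Meixner process has no Gaussian part. For parameters $a,\delta >0$ and
$|b|<\pi $ its L\'{e}vy density satisfies
\begin{equation*}
k(x)=\frac{\delta e^{bx/a}}{x\sinh (\pi x/a)}
=\frac{\delta a}{\pi x^{2}}+O\left( \frac{1}{|x|}\right) ,\qquad x\rightarrow 0.
\end{equation*}
The model (\ref{factor}) therefore has stable type $(1,\sigma )$, with $\sigma $
given by (\ref{sigma}) for $C=\delta a/\pi $. Theorems \ref{stable}(iii) and
\ref{main} give the following result.

\begin{theorem}
The model (\ref{factor}) with Meixner marginals has the representation
(\ref{clocks}) by independent Brownian motions for every $d$ and every $p<1$,
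and also for $p=1$ when $d=2$. The clocks may be taken to form a multivariate
subordinator.
\end{theorem}

In the case $p=1$ two independent Brownian motions, each read on its own finite
nonanticipating clock, trace the same Meixner path, although this path has
infinite variation. By Theorem \ref{cgmy}(iv) they cannot trace the same $CGMY$
path with $Y>1$, even if they are allowed any fixed correlation less than one.

\section{Conclusion}

Theorem \ref{main} characterizes the multiasset processes that are time changed
Brownian motions, and Theorem \ref{levy} expresses the answer for L\'{e}vy
processes through the generator. We have not evaluated the criterion in every
case. The value of $p_{d}(Y)$ for $d\geq 3$, the case $p=1$ at index one for
$d\geq 3$, and the sharp form of Theorem \ref{cgmy}(iv) for $\rho >0$ remain
open. The clocks are obtained by compactness and in general depend on the
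Brownian motions, so the proof does not by itself give a simulation algorithm.

\end{document}
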